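\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[Elementary abelian DCI-groups of rank at most $5$]{A short proof that elementary abelian groups of rank at most $5$ are DCI-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\sg}[1]{\langle #1 \rangle}

\begin{document}

\begin{abstract}
Feng and Kov\'acs proved that $\Z_p^5$ is a DCI-group when $p$ is an odd prime. We give a short, self-contained proof of their theorem. It covers all ranks up to $5$ and all primes, including $p=2$, and it needs no classification of Schur rings.
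\end{abstract}

\maketitle

\section{Introduction}

For a subset $S$ of a finite group $H$, the {\em Cayley digraph} $\Cay(H,S)$ has the elements of $H$ as vertices, with an arc from $x$ to $sx$ for each $s\in S$. The right translations $h_R\colon x\mapsto xh$ form a regular group $H_R$ of automorphisms of this digraph. One calls $S$ a {\em CI-subset} if the only sets $T\subseteq H$ with $\Cay(H,T)\cong\Cay(H,S)$ are the images of $S$ under $\Aut(H)$. When all subsets have this property, $H$ is a {\em DCI-group}.

The problem of finding these groups goes back to \'Ad\'am~\cite{A} and to Babai and Frankl~\cite{BF}, and the groups $\Z_p^n$ are one of its main open cases. They were shown to be DCI-groups for $n=1$ in \cite{ET}, for $n=2$ in \cite{G,AN}, and for $n=3$ in \cite{D,AN}. Conder and Li~\cite{CL} settled $\Z_2^4$ and $\Z_2^5$ by computer. For odd $p$, rank $4$ is due to Hirasaka and Muzychuk~\cite{HM} (see also Morris~\cite{Mo}), and rank $5$ to Feng and Kov\'acs~\cite{FK}. The property fails for $\Z_2^6$ \cite{N}, for $\Z_3^8$ \cite{Sp}, and for every $p$ in large rank \cite{Mu}, in fact whenever $n\ge 2p+3$ \cite{So}. P\'alfy~\cite{P} describes the present state of the problem. Our purpose is to give a simple proof of the following statement, which contains the theorem of Feng and Kov\'acs.

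\begin{thm}\label{1}
If $p$ is a prime and $n\le 5$, then $\Z_p^n$ is a DCI-group.
\end{thm}

Babai~\cite{B} showed that $S$ is a CI-subset exactly when the regular subgroups of $\Aut(\Cay(H,S))$ that are isomorphic to $H$ form a single conjugacy class. In the terminology of \cite{HM}, $H$ is a {\em CI$^{(2)}$-group} if this conjugacy holds in every $2$-closed group between $H_R$ and $\Sym(H)$. Automorphism groups of digraphs are $2$-closed. Thus Theorem~\ref{1} follows from the next theorem, and it is in this stronger form that the result was obtained in \cite{FK} for odd $p$.

\begin{thm}\label{2}
If $p$ is a prime and $n\le 5$, then $\Z_p^n$ is a CI$^{(2)}$-group.
\end{thm}

The proof in \cite{FK} is a long case analysis of Schur rings (S-rings), divided into a decomposable and an indecomposable part. It relies on the rank $4$ theorem, on the classification of $p$-S-rings over $\Z_p^3$, and on a conjugation result from \cite{Mo}. Kov\'acs and Ryabov~\cite{KR} later shortened the decomposable part, still using that classification and several results of \cite{FK}. None of this is needed here. Beyond basic facts on $p$-groups and Sylow subgroups, our proof of Theorem~\ref{2} quotes only the Schur--Zassenhaus theorem.

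The idea is as follows. A second regular subgroup $K\cong H$ defines a second vector space structure on the set $H$. We first conjugate $K$ so that the two structures have {\em the same scalar multiplication}. This is possible in every rank, and it is the step that removes most of the case analysis. The discrepancies between the two additions then span a subspace $W$. We show that, in rank at most $5$, all suborbits of $\sg{H_R,K}$ outside some hyperplane are full $W$-cosets. Induction on the rank finishes the proof.

Several ingredients come from earlier work. The passage to $2$-closed $p$-groups is standard \cite{HM,FK}, as are radicals and chains of invariant subgroups. The congruence used to match the scalars is the one behind Schur's theorem on multipliers \cite[Theorem~23.9]{W64}, and the fact that isomorphisms of S-rings respect multipliers is known. We combine it with the Schur--Zassenhaus theorem. Comparing two additions through their difference imitates the description of regular abelian affine groups by radical rings \cite{CDS}, although our difference need not be bilinear. The inductive step is a direct proof of a special case of \cite[Proposition~4.1]{KR}.
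\medskip

Section~2 gives the background, with proofs. In Section~3 we match the scalars (Proposition~\ref{P-hom}) and reduce Theorem~\ref{2} to the statement about suborbits (Theorem~\ref{3}). That statement is proved in Section~4.

\section{Preliminaries}

\noindent{\bf Notation.} Throughout, $p$ is any prime, and $H\cong\Z_p^n$ is written additively and viewed as a vector space over $GF(p)$. The span of $X\subseteq H$ is $\sg{X}$, and $X\pm Y=\{x\pm y: x\in X,\ y\in Y\}$. Permutations act on the right, and $G_0$ is the stabilizer of $0$ in a group $G\le\Sym(H)$.

\subsection{Permutation groups}

The {\em $2$-closure} $G^{(2)}$ of $G\le\Sym(H)$ consists of the permutations that preserve every $G$-orbit on $H\times H$, and $G$ is {\em $2$-closed} if it equals $G^{(2)}$. The following fact is well known (cf.~\cite{W69}).

\begin{prop}\label{P-Sylow}
The Sylow $p$-subgroups of a $2$-closed group $G\le\Sym(H)$ are $2$-closed.
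\end{prop}

\begin{proof}
One Sylow $p$-subgroup of $\Sym(H)$ consists of the maps
$$
(a_1,\ldots,a_n)\mapsto\big(a_1+c_1,\ a_2+c_2(a_1),\ \ldots,\ a_n+c_n(a_1,\ldots,a_{n-1})\big),
$$
where the $c_i$ are arbitrary functions. These are exactly the permutations that preserve, for each ordered pair of distinct vectors, the first position in which they differ and their difference in that position. So the Sylow $p$-subgroups of $\Sym(H)$ are $2$-closed. Every Sylow $p$-subgroup of $G$ is the intersection of $G$ with one of them, and an intersection of $2$-closed groups is $2$-closed.
\end{proof}

We use the Schur--Zassenhaus theorem in this form \cite[Chapter~3]{I}: if $G$ is a normal Sylow $p$-subgroup of a finite group, then any two complements to $G$ are conjugate by an element of $G$.

\subsection{Basic sets}

Let $G$ be a $p$-group with $H_R\le G\le\Sym(H)$. As in S-ring theory, the $G_0$-orbits on $H$ are called {\em basic sets}. A union of basic sets is called {\em invariant}. If $X$ is invariant, then
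\begin{equation}\label{Eq-shift}
(y+X)^g=y^g+X\quad\text{for all } y\in H,\ g\in G,
\end{equation}
because $y_R\,g\,(-y^g)_R\in G_0$. It follows that if $X$ and $Y$ are invariant, then so are
$$
X+Y,\qquad \sg{X},\qquad -X=\{y: 0\in y+X\},\qquad \rad(X)=\{y: y+X=X\}.
$$
To an element $x$ with basic set $X=x^{G_0}$ we attach the invariant subspaces
$$
L_x=\rad(X)\quad\text{and}\quad M_x=\sg{X-X}.
$$
They satisfy $x+L_x\subseteq X\subseteq x+M_x$ and $M_x\le\sg{X}$.

For invariant subspaces $B\le C$, we say that $C/B$ is {\em thin} if every $B$-coset in $C$ is invariant. We say that $C$ is thin if $G_0$ fixes it pointwise.

\begin{lem}\label{L-basic}
Let $x\in H$ have basic set $X$.
\begin{enumerate}[(i)]
\item Any two invariant subspaces $B<C$ are joined by a chain of invariant subspaces with one-dimensional factors. If $\dim C/B=1$, then $C/B$ is thin.
\item If $u\in X-X$ and $u+L_x$ is invariant, then $u\in L_x$.
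\item If $M_x\ne L_x$, then $M_x/L_x$ is not thin and has dimension at least $2$. If its dimension is $2$, then $p$ is odd.
\item If $g,h\in G$ and $u^g\equiv u^h \pmod{L_x}$ for all $u\in M_x$, then $x^g\equiv x^h\pmod{L_x}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): By Eq.~\eqref{Eq-shift}, the $p$-group $G_0$ permutes the $B$-cosets in $C$. It fixes $B$, and hence another coset $u+B$. Sums of invariant sets are invariant, so it fixes all the cosets $ku+B$. Thus $D=\sg{u}+B$ is invariant and $D/B$ is thin. If $D\ne C$, repeat with $D$ in place of $B$.
\smallskip

(ii): The set $X+u=X+(u+L_x)$ is invariant, meets the orbit $X$, and has size $|X|$. So it equals $X$.
\smallskip

(iii): If $M_x/L_x$ is thin, then $X-X\subseteq L_x$ by (ii), so $M_x=L_x$. Together with (i), this proves the first assertion. Suppose that $p=2$ and $\dim M_x/L_x=2$. As $|X|$ is a power of $2$, the set $X$ consists of one, two or four $L_x$-cosets. In each case $X$ is a coset of a subspace, which gives the contradiction $M_x=L_x$.
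\smallskip

(iv): Since $x-X\subseteq M_x$, Eq.~\eqref{Eq-shift} yields
$$
x^g-X=(x-X)^g\subseteq (x-X)^h+L_x=x^h-X .
$$
Hence $x^h-x^g\in\rad(X)$.
\end{proof}

\section{On regular subgroups isomorphic to $\Z_p^n$}

Let $K\le\Sym(H)$ be regular and isomorphic to $H$. Denote by $x_K$ the element of $K$ that maps $0$ to $x$, and put
$$
x\oplus y=0^{x_Ky_K}=x^{y_K}=y^{x_K}.
$$
Then $(H,\oplus)$ is a group with identity $0$, and $x\mapsto x_K$ is an isomorphism from it onto $K$.

\begin{defi}
The group $K$ is {\em homogeneous} if $(kx)_K=(x_K)^k$ for all $x\in H$ and all integers $k$. In other words, $(H,+)$ and $(H,\oplus)$ have the same scalar multiplication.
\end{defi}

\begin{prop}\label{P-hom}
If $H_R$ and $K$ lie in a $2$-closed $p$-group $G\le\Sym(H)$, then $g^{-1}Kg$ is homogeneous for some $g\in G$.
\end{prop}

\begin{proof}
For $k$ coprime to $p$, define the permutations $\sigma_k\colon x\mapsto kx$ and $\tau_k\colon x\mapsto 0^{(x_K)^k}$. These are the multiplications by $k$ in $(H,+)$ and in $(H,\oplus)$. They form groups $\Sigma$ and $\Sigma'$ of order dividing $p-1$, and
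$$
\sigma_k^{-1}x_R\,\sigma_k=(x_R)^k,\qquad \tau_k^{-1}x_K\,\tau_k=(x_K)^k .
$$

Identify each permutation with its permutation matrix. For a basic set $X$, let $A_X$ be the adjacency matrix of $\Cay(H,X)$. The arc sets of these digraphs are the $G$-orbits on $H\times H$. As $G$ is $2$-closed, it consists of the permutations that commute with every $A_X$. By Eq.~\eqref{Eq-shift}, we have $\{y^{x_K}:x\in X\}=X^{y_K}=y+X$ for all $y\in H$, and so
$$
A_X=\sum_{x\in X}x_R=\sum_{x\in X}x_K .
$$
Let $q\ne p$ be a prime. The terms of each sum commute, hence
$$
\sigma_q^{-1}A_X\sigma_q=\sum_{x\in X}(x_R)^q\equiv A_X^q\equiv\sum_{x\in X}(x_K)^q=\tau_q^{-1}A_X\tau_q \pmod q .
$$
Every $g\in G$ commutes with $A_X^q$. Therefore the $(0,1)$-matrices $(\tau_qg)^{-1}A_X(\tau_qg)$ and $\sigma_q^{-1}A_X\sigma_q$ are congruent modulo $q$, and thus equal. This holds for all $X$, so $\tau_q\,g\,\sigma_q^{-1}\in G$. We obtain $\tau_qG=G\sigma_q$, and factoring $k$ into primes gives
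$$
\tau_kG=G\sigma_k\qquad(1\le k\le p-1).
$$

This left coset contains $\sigma_k$, so it also equals $\sigma_kG$. Thus $\Sigma$ normalizes $G$, and both $\Sigma$ and $\Sigma'$ are complements to $G$ in $G\Sigma$. By the Schur--Zassenhaus theorem, $g^{-1}\Sigma'g=\Sigma$ for some $g\in G$. Then $g^{-1}\tau_kg\in\Sigma\cap G\sigma_k=\{\sigma_k\}$. Consequently $\sigma_k^{-1}h\sigma_k=h^k$ for all $h\in g^{-1}Kg$. Applying both sides to $0$ gives $k\,(0^h)=0^{h^k}$, as required.
\end{proof}

By Sylow's theorem and Propositions~\ref{P-Sylow} and~\ref{P-hom}, it suffices for Theorem~\ref{2} to show that $H_R$ and $K$ are conjugate in $G^{(2)}$ in the following situation.

\begin{hyp}\label{hyp}
The group $K\le\Sym(H)$ is regular, isomorphic to $H$ and homogeneous, and $G=\sg{H_R,K}$ is a $p$-group.
\end{hyp}

From now on, basic sets and the related notions refer to this group $G$. We put
$$
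x*y=(x\oplus y)-x-y,\qquad W=\sg{x*y : x,y\in H}.
$$
Modulo $W$, each $x_R$ and each $x_K$ acts as the translation by $x$. These permutations generate $G$, so $W$ is invariant and $H/W$ is thin. In particular, $M_x\le W$ for all $x\in H$.

\begin{thm}\label{3}
Under Hypothesis~\ref{hyp}, if $1\le n\le 5$, then $H$ has a hyperplane $E\ge W$ such that every basic set outside $E$ is a $W$-coset.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{2}, assuming Theorem~\ref{3}]
We use induction on $n$, the case $n=0$ being trivial. Assume Hypothesis~\ref{hyp}, and let $E$ be as in Theorem~\ref{3}. As $W\le E$, the subspace $E$ is closed under $\oplus$. So the restrictions to $E$ of the permutations $x_K$, $x\in E$, form a regular group $K_E\cong E$.

By induction, $\psi^{-1}E_R\psi=K_E$ for some $\psi\in\sg{E_R,K_E}^{(2)}\le\Sym(E)$. Multiplying $\psi$ on the left by a translation, we may assume that $0^\psi=0$. Then $\psi^{-1}y_R\psi$ is the restriction of $(y^\psi)_K$ for each $y\in E$, so $\psi$ is an isomorphism from $(E,+)$ to $(E,\oplus)$. Also, for $x\in E$, some element of $\sg{E_R,K_E}$ maps $(0,x)$ to $(0,x^\psi)$. This element is the restriction of an element of $G$, so $x^\psi\in x^{G_0}$.

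Fix $e\in H\setminus E$, and extend $\psi$ to a homomorphism $\varphi\colon(H,+)\to(H,\oplus)$ by
$$
(x+ke)^\varphi=x^\psi\oplus ke\qquad(x\in E,\ k\in GF(p)).
$$
Then $x^\varphi\equiv x\pmod W$ for all $x\in H$. In particular, the kernel of $\varphi$ lies in $W\le E$, so $\varphi$ is bijective and $\varphi^{-1}H_R\varphi=K$. The basic sets outside $E$ are $W$-cosets, so $x^\varphi\in x^{G_0}$ now holds for every $x\in H$. Hence, for all $x,y\in H$, the pairs
$$
(y,\,x+y),\qquad (0,\,x),\qquad (0,\,x^\varphi),\qquad (y^\varphi,\,x^\varphi\oplus y^\varphi)=(y,\,x+y)^\varphi
$$
lie in one $G$-orbit. Thus $\varphi\in G^{(2)}$.
\end{proof}

\section{Proof of Theorem~\ref{3}}

Hypothesis~\ref{hyp} is in force throughout this section. We record the elementary properties of $*$, prove three lemmas, and then deduce the theorem. We write $ax*by$ for $(ax)*(by)$, and $X*Y$ for $\{x*y:x\in X,\ y\in Y\}$.

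Clearly $x*y=y*x$ and $x*0=0$. By homogeneity, multiplication by a nonzero scalar $k$ is an automorphism for both additions. It therefore normalizes $G_0$ and permutes the basic sets. This gives
\begin{equation}\label{Eq-scalar}
kx*ky=k(x*y),\qquad L_{kx}=L_x,\qquad M_{kx}=M_x .
\end{equation}
The permutation $\delta_y=y_K(-y)_R$ belongs to $G_0$, and it acts by
$$
x^{\delta_y}=x+(x*y).
$$
Consequently,
\begin{equation}\label{Eq-range}
x*y\in M_x\cap M_y,\qquad\text{and}\qquad C*H\subseteq B\ \text{ whenever } C/B \text{ is thin}.
\end{equation}

\begin{lem}\label{L-span}
Let $B\le C$ be invariant subspaces. Suppose that $C$ is spanned by elements $x,y$ (possibly zero) and a set $Z$ with $Z*C\subseteq B$. If $ax*by\in B$ for all scalars $a,b$, then $C*C\subseteq B$.
\end{lem}

\begin{proof}
By Eq.~\eqref{Eq-shift}, $\oplus$ induces an abelian group operation on $C/B$, and we compute there. Let $R$ be the set of all $u$ such that $u\oplus v=u+v$ for every $v$. If $u,u'\in R$, then $(u+u')\oplus v=u\oplus u'\oplus v=u+u'+v$. So $R$ is a subspace, and it contains the image of $Z$. By assumption, every element of $C/B$ has the form
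$$
u+ax+by=u\oplus ax\oplus by\qquad(u\in R).
$$
By homogeneity, the $\oplus$-sum of two such elements is $(u+u')\oplus(a+a')x\oplus(b+b')y$, which is their ordinary sum.
\end{proof}

\begin{lem}\label{L-even}
Let $x\in H$ have basic set $X$, and let $B$ be an invariant subspace with $L_x\le B\le M_x$ and $\dim B/L_x=2$. Then, for all $t\in B$, $y\in H$ and $e\in\sg{X}$,
$$
t*(y+e)\equiv t*y\equiv t*(-y)\pmod{L_x}.
$$
\end{lem}

\begin{proof}
It is enough to prove the first congruence for $e\in X$. Put $u=t*(y+e)-t*y$. By Eq.~\eqref{Eq-shift},
$$
e+u=(y+e)^{t_K}-y^{t_K}\in X,
$$
so $u\in X-X$. By Lemma~\ref{L-basic}(i), there is an invariant subspace $C$ with $L_x<C<B$, and both $B/C$ and $C/L_x$ are thin. Then $u\in C$ by Eq.~\eqref{Eq-range}, so $u+L_x$ is invariant. Lemma~\ref{L-basic}(ii) gives $u\in L_x$.

For the second congruence, let $z=y\oplus t=y+t+(t*y)$. Then $y=z\oplus(-t)=z-t+((-t)*z)$. Comparing these equations and using Eq.~\eqref{Eq-scalar}, we get
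$$
t*y=-((-t)*z)=t*(-z).
$$
Since $z-y\in B\le\sg{X}$, the first congruence gives $t*(-z)\equiv t*(-y)\pmod{L_x}$.
\end{proof}

\begin{lem}\label{L-pair}
If $M_x=M_y$ and this subspace has dimension at most $3$, then $x*y\in L_x+L_y$.
\end{lem}

\begin{proof}
Write $M=M_x=M_y$. Since $x*y\in M$, we may assume that $L_x\ne M$ and $L_y\ne M$. By Lemma~\ref{L-basic}(iii), each of $L_x$ and $L_y$ then has codimension $2$ or $3$ in $M$.
\smallskip

\noindent{\bf Case~1.} One of them, say $L_x$, has codimension $3$.
\smallskip

Here $L_x=0$ and $\dim M=3$. Choose an invariant subspace $B<M$ of dimension $2$. By Lemma~\ref{L-even}, $t*u=t*0=0$ for all $t\in B$ and $u\in M$. Since $M$ is spanned by $B$ and one further vector, Lemma~\ref{L-span} gives $M*M=\{0\}$. Thus, for each $u\in M$, the permutation $\delta_u$ fixes $M$ pointwise, and so it fixes $x$ by Lemma~\ref{L-basic}(iv). In other words, $x*u=0$ for all $u\in M$. This says that $\delta_x$ fixes $M$ pointwise. Now Lemma~\ref{L-basic}(iv), applied to $y$, gives $x*y\in L_y$.
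\smallskip

\noindent{\bf Case~2.} Both have codimension $2$.
\smallskip

By Lemma~\ref{L-even} with $B=M$, the permutations $\delta_y$ and $\delta_{-y}$ agree on $M$ modulo $L_x$. By Lemma~\ref{L-basic}(iv), and then by symmetry,
$$
x*y\equiv x*(-y)\pmod{L_x},\qquad x*y\equiv(-x)*y\pmod{L_y}.
$$
The two right-hand sides add up to $0$ by Eq.~\eqref{Eq-scalar}. Hence $2(x*y)\in L_x+L_y$. This suffices, because $p$ is odd by Lemma~\ref{L-basic}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{3}]
Call $x\in H$ {\em small} if its basic set is not $x+W$, that is, if $L_x\ne W$. Suppose that the theorem fails. Then $W\ne 0$, and $H$ is spanned by $W$ and the small elements. We use two observations.
\smallskip

\noindent{\bf Claim~(a).} {\it If $x$ is small and $M_x=W$, then $W$ is not thin and $\dim L_x\le\dim W-2$.}
\smallskip

This follows at once from Lemma~\ref{L-basic}(iii).
\smallskip

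\noindent{\bf Claim~(b).} {\it Let $B$ be a proper invariant subspace of $W$. If $H$ is spanned by $W$, two elements $x,y$, and a set of elements $z$ with $M_z\le B$, then $ax*by\notin B$ for some nonzero scalars $a,b$.}
\smallskip

By Lemma~\ref{L-basic}(i), we may enlarge $B$ so that $W/B$ is one-dimensional, and hence thin. By Eq.~\eqref{Eq-range}, $W*H\subseteq B$, and $\{z\}*H\subseteq B$ for the given elements $z$. If the claim failed, Lemma~\ref{L-span} would give $H*H\subseteq B$, contrary to the definition of $W$.
\medskip

If $\dim W=1$, then $M_z=0$ for every small $z$ by Claim~(a). This contradicts Claim~(b) with $B=0$ and $x=y=0$. If $\dim H/W\le 1$, we contradict Claim~(b) with $B=0$ and $y=0$. So $W$ and $H/W$ both have dimension at least $2$. As $n\le5$, two cases remain.
\smallskip

\noindent{\bf Case~1.} $\dim H/W=2$ and $\dim W\le 3$.
\smallskip

Choose small $x,y$ with $H=W+\sg{x,y}$. All elements $ax*by$ lie in $M_x\cap M_y$, so $M_x=M_y=W$ by Claim~(b). By Lemma~\ref{L-pair} and Eq.~\eqref{Eq-scalar}, they all lie in $L_x+L_y$ as well. However, Claim~(a) gives
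$$
\dim(L_x+L_y)\le 2\dim W-4<\dim W,
$$
and this contradicts Claim~(b).
\smallskip

\noindent{\bf Case~2.} $\dim H/W=3$ and $\dim W=2$.
\smallskip

Choose small $x,y,z$ with $H=W+\sg{x,y,z}$. Suppose first that $M_x=M_y=M_z=W$. Then $L_x=L_y=L_z=0$ by Claim~(a). Let $t\in W$. By Lemma~\ref{L-even}, the function $v\mapsto t*v$ is unchanged when $v$ is translated by $x$, $y$, $z$ or an element of $W$. So it is identically $0$, that is, $t_K=t_R$. Thus $t_R$ is central in $G=\sg{H_R,K}$, and $G_0$ fixes $t$. This makes $W$ thin, contrary to Claim~(a).

We may therefore assume that $M_z\le B$ for a one-dimensional invariant subspace $B<W$. By Claim~(b), after replacing $x$ and $y$ by nonzero multiples, we have $x*y\notin B$. Put $C=\sg{x*y}$, so that $C\le M_x\cap M_y$ and $W=B+C$.

If $M_x=M_y=W$, then Claim~(a) and Lemma~\ref{L-pair} give $x*y=0$, which is false. So $C$ equals $M_x$ or $M_y$, and hence is invariant. By Lemma~\ref{L-basic}(i), $B$ and $C$ are thin, and then so is their sum $W$. Claim~(a) now forces $M_x=M_y=C$. Finally, apply Claim~(b) to $C$, with the roles of $x$ and $z$ exchanged. It gives nonzero scalars $a,b$ with $az*by\notin C=M_{by}$, which contradicts Eq.~\eqref{Eq-range}.
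\end{proof}

This completes the proofs of Theorems~\ref{2} and~\ref{1}.

\begin{rem}
Theorem~\ref{3} fails in rank $6$ for every $p$. On $H=\Z_p^3$, the map $f\colon(a,b,c)\mapsto(a,b,c+ab^{p-1})$ commutes with scalars but is not additive. So $K=f^{-1}H_Rf$ satisfies Hypothesis~\ref{hyp} with $W\ne0$. For $K\times K$ acting on $H\times H$, all elements of either factor are small, and together they span the space. This example does not decide whether $\Z_p^6$ is a DCI-group for odd $p$.
\end{rem}

\end{document}
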